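\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\mt}{\Lambda}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eop}{\hspace*{\fill}\rule{6pt}{6pt}}
\newcommand{\head}[1]{\bigskip\noindent{\sc #1}}
\newcommand{\pf}[1]{\bigskip\noindent{\it #1}}

\begin{document}

\begin{center}
{\Large\bf A short proof of regular distortion\\[2pt] for Axiom A flows with lower unstable pinching}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\it Abstract.} Stoyanov showed that a $C^2$ Axiom A flow has regular distortion along unstable
manifolds over a basic set, provided the slow part of the unstable bundle is pointwise pinched and
integrable and the basic set is not confined to the fast unstable leaves. We give a short proof of
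this theorem. We linearize only the slow coordinate on each unstable manifold, and we measure a Bowen
ball from a well-chosen point instead of from its centre. Integrability is not needed, and both
requirements of regular distortion follow from one inequality.

\section{Introduction}

Consider a basic set $\mt$ of a $C^2$ Axiom A flow $\phi_t$ on a complete Riemannian manifold $M$.
Write $W^u_\ep(x)$ for the local strong unstable manifold of $x\in\mt$ and $E^u(x)$ for its tangent
space at $x$, and fix a small $\ep_0>0$ (see section 2). For $z\in\mt$, $T>0$ and $0<\delta\le\ep_0$,
the unstable Bowen ball is\footnote{One may replace $\ep_0$ here by any size between $\delta$ and
$\ep_0$. The proofs are unchanged.}
\[
B^u_T(z,\delta)=\{y\in W^u_{\ep_0}(z): d(\phi_t y,\phi_t z)\le\delta \ \text{ for } 0\le t\le T\}.
\]
Following Stoyanov \cite{St1,St2}, the flow has {\it regular distortion along unstable manifolds}
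over $\mt$ if the next two statements hold for some $\ep_*>0$.

\medskip

(a) Whenever $0<\delta\le\ep\le\ep_*$, there is $R>0$ such that
\[
\diam(\mt\cap B^u_T(z,\ep))\le R\,\diam(\mt\cap B^u_T(z,\delta)),\qquad z\in\mt,\ T>0 .
\]

(b) Whenever $0<\ep\le\ep_*$ and $0<\rho<1$, there is $\delta\in(0,\ep]$ such that
\[
\diam(\mt\cap B^u_T(z,\delta))\le \rho\,\diam(\mt\cap B^u_T(z,\ep)),\qquad z\in\mt,\ T>0 .
\]

This property is an analogue for diameters of the volume estimates of Bowen and Ruelle \cite{BR}.
It is one of the hypotheses under which Dolgopyat's bounds for transfer operators \cite{D} were
extended to basic sets in \cite{St1}. In \cite{St2} it is derived from two conditions. The first is
the {\it lower unstable pinching condition}.

\head{(LUPC):} {\it Over $\mt$ there is a continuous $d\phi_t$-invariant splitting
$E^u=E^u_1\oplus E^u_2$ such that, for all $x\in\mt$ and $t>0$,
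\begin{align*}
C^{-1}e^{\alpha_1(x)t}\|u\|&\le\|d\phi_t(x)u\|\le Ce^{\beta_1(x)t}\|u\|, && u\in E^u_1(x),\\
C^{-1}e^{\alpha_2t}\|u\|&\le\|d\phi_t(x)u\|\le Ce^{\beta_2t}\|u\|, && u\in E^u_2(x).
\end{align*}
Here $C>0$, and the rates satisfy $0<\alpha\le\alpha_1(x)\le\beta_1(x)\le\beta<\alpha_2\le\beta_2$ and
$2\alpha_1(x)-\beta_1(x)\ge\alpha$, with $\alpha,\beta,\alpha_2,\beta_2$ independent of $x$.}

\bigskip

The case $E^u_2=0$ is allowed. The fast bundle $E^u_2$ is always tangent to an invariant lamination,
and $W^{u,2}_\ep(x)$ denotes the part of its leaf through $x$ that lies in $W^u_\ep(x)$. The second
condition is the following.

\head{(I):} {\it The bundle $E^u_1$ is tangent to a continuous invariant family of $C^2$ submanifolds
$W^{u,1}_{\ep_0}(x)\subset W^u_{\ep_0}(x)$, $x\in\mt$. In addition,
$\mt\cap W^u_\ep(x)\not\subset W^{u,2}_\ep(x)$ for all $x\in\mt$ and $\ep>0$.}

\bigskip

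The purpose of this note is to give a simple proof of the main result of \cite{St2}.

\head{Theorem 1.1} (Stoyanov). {\it Conditions {\rm (LUPC)} and {\rm (I)} imply that $\phi_t$ has
regular distortion along unstable manifolds over $\mt$.}

\bigskip

Of condition (I) we use only the following consequence.

\head{(N):} {\it For every small $\ep>0$ there is some $x\in\mt$ with
$\mt\cap W^u_\ep(x)\not\subset W^{u,2}_\ep(x)$.}

\head{Theorem 1.2.} {\it Assume {\rm (LUPC)} and {\rm (N)}. There is $\ep_*>0$ such that for each
$\delta\in(0,\ep_*]$ one can find $R_\delta>0$ with
\begin{equation}\label{main}
\diam(\mt\cap B^u_T(z,\ep))\le R_\delta\,\ep\,\diam(\mt\cap B^u_T(z,\delta))
\end{equation}
for all $\ep\in(0,\ep_*]$, $z\in\mt$ and $T>0$.}

\bigskip

Theorem 1.1 follows at once. Indeed, \eqref{main} is (a) with $R=R_\delta\,\ep$. Exchanging $\ep$ and
$\delta$ in \eqref{main} gives (b) with $\delta=\min\{\ep,\rho/R_\ep\}$. The idea of merging (a) and
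(b) into one inequality is taken from Delarue, Monclair and Sanders \cite[Definition 4.12]{DMS}, who
adapted the method of \cite{St2} to flows associated with projective Anosov groups.

The proof in \cite{St2} treats the case $E^u_2=0$ first. It linearizes the flow on unstable
manifolds and shows that the linearizations at different points of a leaf differ by affine maps. From
this it deduces that the span of the linearized basic set has the same dimension at every point and
varies continuously along stable leaves. For the general case, $\mt$ is projected along the fast
leaves onto the manifolds $W^{u,1}$, and the argument is repeated there with the help of the $C^1$
regularity of the fast holonomies and Whitney's extension theorem.

We keep two ideas from \cite{St2}: to linearize, and to control a linear map on the span of the
linearized set by its values on a basis drawn from a small ball (Sublemma 4.5 there). Two changes
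remove the other steps.

First, in section 3 we map the whole local unstable manifold to $E^u_1(x)$ by a semiconjugacy with
$d\phi_{-t}$. This handles all cases at once, and it needs neither slow manifolds nor fast holonomies.
The limit defining the map is that of Sternberg \cite{Ste}, with a projection inserted. For its
non-stationary form without the projection see \cite{GK,Sa,St2} and the account in \cite{Ka}.
Linearizing semiconjugacies at an attracting fixed point are studied in \cite{KR}.

Second, in section 4 we use the fact that the diameter of a set can be estimated from any of its
points. We work only at points where the span has maximal dimension, and transitivity supplies such
a point in every ball. So we never compare linearizations at different points of a leaf, and we do
not need the dimension of the span to be constant.

Apart from the standard facts listed in section 2, the proof is self-contained.

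\section{Preliminaries}

A basic set $\mt$ is a compact, invariant, locally maximal hyperbolic set without fixed points, which
has a dense forward orbit and is not a single closed orbit. Call $w\in\mt$ {\it transitive} if its
$\omega$-limit set is $\mt$. Transitive points are dense in $\mt$. The letter $K$ stands for positive
constants that may change from one occurrence to the next. They never depend on points, on the
variables $t,T,n$, or on the radii $\delta,\ep$.

The strong unstable manifold $W^u(x)$ of $x\in\mt$ consists of the points $y$ with
$d(\phi_{-t}x,\phi_{-t}y)\to0$ as $t\to\infty$. It carries the metric
\[
d^u(y,y')=\sup_{t\ge0}d(\phi_{-t}y,\phi_{-t}y'),
\]
and $W^u_\ep(x)$ is the closed $d^u$-ball of radius $\ep$ about $x$. Reversing time defines
$W^s_\ep(x)$. We set
\[
U(x,\delta)=\{y\in\mt\cap W^u(x): d^u(x,y)<\delta\},\qquad E^u(x;r)=\{u\in E^u(x):\|u\|\le r\}.
\]
Note that $\phi_{-t}U(x,\delta)\subset U(\phi_{-t}x,\delta)$ for $t\ge0$.

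We use the unstable manifold theorem and the local product structure in the following form (see
\cite{BR,HPS,KH}). For small $\ep_0>0$ there are $\ep_1\in(0,\ep_0]$, $r_0>0$, $\kappa>0$ and
$K_0\ge1$ such that:

\medskip

(F1) $d^u(\phi_{-t}x,\phi_{-t}y)\le K_0e^{-\kappa t}d(x,y)$ for $x\in\mt$, $y\in W^u_{\ep_0}(x)$ and
$t\ge0$.

\smallskip

(F2) There are uniformly bi-Lipschitz $C^2$ embeddings $\psi_x:E^u(x;r_0)\to W^u(x)$, depending
continuously on $x\in\mt$ in the $C^2$ topology, with $\psi_x(0)=x$ and $d\psi_x(0)=\mathrm{id}$. The
image of $\psi_x$ contains $W^u_{\ep_1}(x)$.

\smallskip

(F3) If $w,x\in\mt$ and $d(w,x)<\ep_1$, then $W^u_{\ep_0}(x)$ meets
$\bigcup_{|s|\le\ep_0}W^s_{\ep_0}(\phi_sw)$ in a single point $\langle w,x\rangle$. This point lies in
$\mt$ and depends continuously on $(w,x)$.

\medskip

Under (LUPC), fix $\gamma\in(\beta,\alpha_2)$. The strong unstable manifold theorem \cite{HPS,Pes}
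characterizes the fast leaves by their rate of contraction:

\medskip

(F4) For small $\ep>0$, a point $y\in W^u_\ep(x)$ lies in $W^{u,2}_\ep(x)$ if and only if
$d(\phi_{-t}x,\phi_{-t}y)=O(e^{-\gamma t})$ as $t\to\infty$.

\head{Lemma 2.1.} {\it Let $x\in\mt$ and $0<\delta\le\ep_1$.

{\rm (a)} If $y\in U(x,\delta)$ and $x_j\to x$ in $\mt$, then for large $j$ there are
$y_j\in U(x_j,\delta)$ with $y_j\to y$.

{\rm (b)} The set $U(x,\delta)$ contains a transitive point.}

\pf{Proof.} (a) Take $y_j=\langle y,x_j\rangle$, which tends to $\langle y,x\rangle=y$. By (F1), the
distance $d(\phi_{-t}x_j,\phi_{-t}y_j)$ is below $\delta/2$ for all $t$ beyond some $t_1$ independent
of $j$. On $[0,t_1]$ it converges uniformly to $d(\phi_{-t}x,\phi_{-t}y)$. Hence
$d^u(x_j,y_j)<\delta$ for large $j$.

(b) If $w$ is transitive and close to $x$, then $\langle w,x\rangle$ is close to $x$, so it lies in
$U(x,\delta)$ by (F1). It has the same $\omega$-limit set as $w$. \eop

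\section{Linearization of the slow coordinate}

In this section we assume (LUPC). For $x\in\mt$ and $t\ge0$ put
\[
A^t_x=d\phi_{-t}(x)|_{E^u(x)}:E^u(x)\to E^u(\phi_{-t}x).
\]
We construct a vector $p(x,y)\in E^u_1(x)$, which should be thought of as the slow coordinate of $y$
seen from $x$.

\head{Theorem 3.1.} {\it There are $\ep_2\in(0,\ep_1]$ and vectors $p(x,y)\in E^u_1(x)$, defined for
$x\in\mt$, $y\in U(x,\ep_2)$ and continuous in $(x,y)$, with the following properties.

\smallskip

{\rm (a)} $\|p(x,y)\|\le K\,d(x,y)$.

\smallskip

{\rm (b)} $p(\phi_{-t}x,\phi_{-t}y)=A^t_x\,p(x,y)$ for all $t\ge0$.

\smallskip

{\rm (c)} If $p(x,y)=0$, then $d(\phi_{-t}x,\phi_{-t}y)=O(e^{-\gamma t})$ as $t\to\infty$.

\smallskip

{\rm (d)} If the space $V(x)=\spn\{p(x,y):y\in U(x,\ep_2)\}$ is non-zero, then
\[
d(\phi_{-t}y,\phi_{-t}y')\le K\,\|A^t_x|_{V(x)}\|\;d(y,y'),\qquad y,y'\in U(x,\ep_2),\ t\ge0 .
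\]}

We begin the proof by choosing a time step. Let $\pi_1,\pi_2$ be the projections of the splitting
$E^u_1\oplus E^u_2$. They are uniformly bounded and commute with $d\phi_t$. Applying (LUPC) at the
point $z=\phi_{-t}x$ gives
\[
\|A^t_x\|\le Ke^{-\alpha_1(z)t},\qquad \|(A^t_x)^{-1}\pi_1\|\le Ke^{\beta_1(z)t},\qquad
\|A^t_x\pi_2\|\le Ke^{-\alpha_2t}.
\]
Recall that $\alpha_1(z)\ge\alpha$, $2\alpha_1(z)-\beta_1(z)\ge\alpha$ and
$\beta_1(z)\le\beta<\gamma<\alpha_2$. We can therefore fix $\tau>0$ so large that $L_x=A^\tau_x$ and
$\theta=e^{-\gamma\tau}$ satisfy, for all $x\in\mt$,
\begin{gather}
2\|L_x\|\le1,\qquad (2\|L_x\|)^2\,\|L_x^{-1}\pi_1\|\le\frac12, \label{pinch}\\
\|L_x\pi_2\|\le\frac{\theta}{2},\qquad \|L_x^{-1}\pi_1\|\le\frac1{2\theta}. \label{gap}
\end{gather}
From now on $K$ may depend on $\tau$. We write $x_n=\phi_{-n\tau}x$.

By (F1) and (F2), for small $r>0$ the maps
\[
g^t_x=\psi_{\phi_{-t}x}^{-1}\circ\phi_{-t}\circ\psi_x
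\]
are defined on $E^u(x;r)$ for all $t\ge0$. They fix $0$ and have derivative $A^t_x$ there. Since the
flow is $C^2$,
\begin{equation}\label{taylor}
\|dg^s_x(u)-A^s_x\|\le K\|u\|,\qquad u\in E^u(x;r),\ 0\le s\le\tau .
\end{equation}
The norms $\|L_x\|$ are bounded away from zero, so after decreasing $r$ we have
$\|dg^\tau_x(u)\|\le2\|L_x\|\le1$ on $E^u(x;r)$. In particular $g^\tau_x$ maps $E^u(x;r)$ into
$E^u(x_1;r)$.

\head{Lemma 3.2.} {\it The limit
\[
P_x(u)=\lim_{t\to\infty}(A^t_x)^{-1}\pi_1\,g^t_x(u)\ \in E^u_1(x)
\]
exists for $x\in\mt$ and $u\in E^u(x;r)$. It is continuous in $(x,u)$ and $C^1$ in $u$, with
$P_x(0)=0$ and $\|dP_x(u)-\pi_1\|\le K\|u\|$.}

\pf{Proof.} Put $Q^t=(A^t_x)^{-1}\pi_1\,g^t_x$ and $a_n=\prod_{k=0}^{n-1}2\|L_{x_k}\|$. The chain rule
and \eqref{pinch} give
\[
\|dg^{n\tau}_x(u)\|\le a_n,\qquad \|g^{n\tau}_x(u)\|\le a_n\|u\|,\qquad
\|(A^{n\tau}_x)^{-1}\pi_1\|\le K2^{-n}a_n^{-2}.
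\]
For $0\le s\le\tau$ we have
\[
Q^{n\tau+s}-Q^{n\tau}
=(A^{n\tau}_x)^{-1}\pi_1\,(A^s_{x_n})^{-1}\,\bigl(g^s_{x_n}-A^s_{x_n}\bigr)\circ g^{n\tau}_x .
\]
By \eqref{taylor}, the derivative of this map at $u$ has norm at most
\[
K2^{-n}a_n^{-2}\cdot a_n\|u\|\cdot a_n=K2^{-n}\|u\| .
\]
This bound is summable in $n$, and every $Q^t$ vanishes at $0$. So $Q^t$ converges in $C^1$ as
$t\to\infty$, uniformly in $x$, and the limit is continuous in $(x,u)$. Since $Q^0=\pi_1$, summing the
bounds gives the estimate for $dP_x$. \eop

\pf{Proof of Theorem 3.1.} By \eqref{taylor} and Lemma 3.2, the derivative of $g^\tau_x-L_xP_x$ at $u$
differs from $L_x-L_x\pi_1=L_x\pi_2$ by at most $K\|u\|$. In view of \eqref{gap}, we may decrease $r$
once more so that
\begin{equation}\label{key}
g^\tau_x-L_xP_x\ \text{ is $\theta$-Lipschitz on } E^u(x;r)\ \text{ for every } x\in\mt .
\end{equation}
Choose $\ep_2\in(0,\ep_1]$ with $U(x,\ep_2)\subset\psi_x(E^u(x;r))$ for all $x\in\mt$, and define
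\[
p(x,y)=P_x(\psi_x^{-1}y)=\lim_{t\to\infty}(A^t_x)^{-1}\pi_1\,\psi_{\phi_{-t}x}^{-1}(\phi_{-t}y).
\]
The first expression shows that $p$ is continuous, that $p(x,x)=0$, and that $p(x,\cdot)$ is
uniformly Lipschitz. This gives (a). The second expression gives (b), because
$(A^t_{\phi_{-s}x})^{-1}=A^s_x\,(A^{t+s}_x)^{-1}$.

For $y,y'\in U(x,\ep_2)$ put
\[
v=p(x,y)-p(x,y')\in V(x),\qquad
\Delta_n=\|\psi_{x_n}^{-1}(\phi_{-n\tau}y)-\psi_{x_n}^{-1}(\phi_{-n\tau}y')\| .
\]
Applying \eqref{key} at $x_n$ and using (b), we obtain
\begin{equation}\label{rec}
\Delta_{n+1}\le\theta\,\Delta_n+\|A^{(n+1)\tau}_xv\| .
\end{equation}
Moreover, $d(\phi_{-t}y,\phi_{-t}y')\le K\Delta_n$ for $n\tau\le t\le(n+1)\tau$.

(c) Take $y'=x$. Then $v=0$, and \eqref{rec} gives $\Delta_n\le e^{-\gamma n\tau}\Delta_0$.

(d) Let $N_n=\|A^{n\tau}_x|_{V(x)}\|>0$. Since $V(x)\subset E^u_1(x)$, the second inequality in
\eqref{gap} gives $N_{n+1}\ge2\theta N_n$. Dividing \eqref{rec} by $N_{n+1}$, we find
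\[
\frac{\Delta_{n+1}}{N_{n+1}}\le\frac12\,\frac{\Delta_n}{N_n}+\|v\| .
\]
As $N_0=1$, it follows that $\Delta_n/N_n\le\Delta_0+2\|v\|\le K\,d(y,y')$ for all $n$. Finally,
$N_n\le K\|A^t_x|_{V(x)}\|$ for $n\tau\le t\le(n+1)\tau$, and (d) follows. \eop

\section{Proof of Theorem 1.2}

Assume (LUPC) and (N), and let $p$, $V$ and $\ep_2$ be as in Theorem 3.1. Set
\[
m=\max_{x\in\mt}\dim V(x).
\]
Apply (N) with a small $\ep<\ep_2$. By (F4) and Theorem 3.1(c), the function $p$ is not identically
zero, so $m\ge1$.

The next lemma provides a good base point in every ball.

\head{Lemma 4.1.} {\it For each $\delta\in(0,\ep_2/2]$ there is $C_\delta>0$ with the following
property. Every set $U(x,\delta)$, $x\in\mt$, contains points $x',y_1,\dots,y_m$ such that the vectors
$p(x',y_i)$ form a basis of $V(x')$, and every unit vector of $V(x')$ has coordinates at most
$C_\delta$ in absolute value in this basis.}

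\bigskip

We deduce the theorem first and prove the lemma afterwards.

\pf{Proof of Theorem 1.2.} Put $\ep_*=\ep_2/(4K_0)$, with $K_0$ from (F1). Let
$\delta,\ep\in(0,\ep_*]$, $z\in\mt$ and $T>0$. Apply Lemma 4.1 to $x=\phi_Tz$ and $\delta$, and set
\[
N=\|A^T_{x'}|_{V(x')}\| .
\]
We compare both diameters in \eqref{main} with $N$.

The points $\phi_{-T}x'$ and $\phi_{-T}y_i$ lie in
$\phi_{-T}U(x,\delta)\subset\mt\cap B^u_T(z,\delta)$. So Lemma 4.1 and Theorem 3.1(a),(b) give
\begin{equation}\label{lower}
\begin{aligned}
N&\le C_\delta\sum_{i=1}^m\|A^T_{x'}\,p(x',y_i)\|
=C_\delta\sum_{i=1}^m\|p(\phi_{-T}x',\phi_{-T}y_i)\|\\
&\le KC_\delta\,\diam(\mt\cap B^u_T(z,\delta)).
\end{aligned}
\end{equation}

Now let $w\in\mt\cap B^u_T(z,\ep)$ and $y=\phi_Tw$. By (F1), $d^u(z,w)\le K_0\ep$, and hence
$d^u(x,y)\le K_0\ep<\ep_2/2$. Since $d^u(x',x)<\ep_2/2$, both $x$ and $y$ belong to $U(x',\ep_2)$.
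Theorem 3.1(d), applied at the base point $x'$, gives $d(z,w)\le KN\,d(x,y)\le KN\ep$. Therefore
\begin{equation}\label{upper}
\diam(\mt\cap B^u_T(z,\ep))\le KN\ep .
\end{equation}
Together, \eqref{lower} and \eqref{upper} prove \eqref{main}. \eop

\pf{Proof of Lemma 4.1.} Write $\Vol[v_1,\dots,v_m]$ for the $m$-dimensional volume of the
parallelepiped spanned by $v_1,\dots,v_m$. For $x\in\mt$ define
\[
\Omega(x)=\sup\bigl\{\Vol[p(x',y_1),\dots,p(x',y_m)]:\ x',y_1,\dots,y_m\in U(x,\delta)\bigr\}.
\]
This makes sense because $d^u(x',y_i)<2\delta\le\ep_2$. By Lemma 2.1(a) and the continuity of $p$, the
function $\Omega$ is lower semicontinuous. For the same reasons, the non-empty set
$\mathcal O=\{w\in\mt:\dim V(w)=m\}$ is open in $\mt$.

We claim that $\Omega(x)>0$ for every $x\in\mt$. By Lemma 2.1(b) there is a transitive point
$x'\in U(x,\delta/2)$. Then $w=\phi_tx'$ lies in $\mathcal O$ for arbitrarily large $t$. By (F1) we can
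take such a $t$ with
\[
\phi_{-t}U(w,\ep_2)\subset U(x',\delta/2)\subset U(x,\delta).
\]
Choose $w_1,\dots,w_m\in U(w,\ep_2)$ with the vectors $p(w,w_i)$ linearly independent, and put
$y_i=\phi_{-t}w_i$. The vectors $p(x',y_i)=A^t_w\,p(w,w_i)$ are then independent too, which proves
the claim.

A positive lower semicontinuous function on a compact set is bounded away from zero. So there is
$c_\delta>0$ such that every $U(x,\delta)$ contains points $x',y_1,\dots,y_m$ for which the vectors
$v_i=p(x',y_i)$ satisfy $\Vol[v_1,\dots,v_m]\ge c_\delta$. They lie in $V(x')$, and
$\dim V(x')\le m$ by the choice of $m$, so they form a basis of $V(x')$. Their norms are uniformly
bounded by Theorem 3.1(a). If $v=\sum c_iv_i$ is a unit vector, Cramer's rule gives
\[
|c_i|=\frac{\Vol[v_1,\dots,v_{i-1},v,v_{i+1},\dots,v_m]}{\Vol[v_1,\dots,v_m]}\le\frac{K}{c_\delta}.
\]
Thus $C_\delta=K/c_\delta$ has the required property. \eop

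\end{document}
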